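\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Random points on an algebraic manifold\\ and on its tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intersect an algebraic manifold with the solution set of a Gaussian linear system.
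Breiding and Marigliano found weights that turn the intersection points into unbiased estimates of integrals and into exact samples.
We give a short proof of their theorem by reducing it to the case of a plane.
A plane is hit exactly once, and the weight is the reciprocal of the density of that one point.
The only integral we evaluate is the one defining the Gamma function.
\end{abstract}

\section{Introduction}

Configuration spaces of molecules and linkages, and many statistical models, are manifolds given by polynomial equations. Such a manifold $\cM$ seldom comes with a parametrization. This makes two basic tasks difficult.
\begin{enumerate}
\item[(1)] Estimate the integral of a function $f$ over $\cM$.
\item[(2)] Draw a point of $\cM$ whose density is proportional to $f$.
\end{enumerate}
Breiding and Marigliano \cite{BM} handle both by cutting $\cM$ with a random affine space of complementary dimension. A weighted sum over the intersection points solves (1), and a weighted choice among them solves (2). In this note we give a simpler proof of the theorem behind their method.

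We fix an \emph{algebraic manifold} $\cM\subset\R^N$ of dimension $n$, that is, a smooth submanifold which is an open subset of a real algebraic variety $\cV$. This covers the open subsets of the nonsingular locus considered in \cite{BM}. The manifold may be unbounded or disconnected. For $A\in\R^{n\times N}$ and $b\in\R^n$ we write $\cL_{A,b}=\{x\in\R^N : Ax=b\}$.

It is useful to define the weights for every $n$-dimensional submanifold $\cS\subset \R^N$. For $x\in\cS$ let $\Pi_{\mathrm N_x\cS}$ be the orthogonal projection onto the normal space, and put
\begin{equation}\label{alpha}
\alpha_\cS(x):=\frac{\sqrt{1+\langle x,\Pi_{\mathrm N_x\cS}\,x\rangle}}{(1+\|x\|^2)^{\frac{n+1}{2}}}\;\frac{\Gamma\left(\frac{n+1}{2}\right)}{\sqrt\pi^{\,n+1}}.
\end{equation}
Note that $\langle x,\Pi_{\mathrm N_x\cS}\,x\rangle$ is the squared distance from the origin to the affine tangent plane $x+\T_x\cS$. To a measurable function $f\colon\cM\to\R_{\geq0}$ we associate
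\[
\overline f(A,b):=\sum_{x\in\cM\cap\cL_{A,b}}\frac{f(x)}{\alpha_\cM(x)}.
\]

\begin{theorem}[Breiding and Marigliano {\cite[Theorem 1.1]{BM}}]\label{main}
Let $\varphi$ be the standard Gaussian density on $\R^{n\times N}\times\R^n$, and let $f\colon\cM\to\R_{\geq0}$ be measurable.

(1) We have
\[
\int_\cM f(x)\dd x=\E_{(A,b)\sim\varphi}\,\overline f(A,b).
\]

(2) Suppose that this integral is positive and finite, and draw $(A,b)$ from the density $\psi:=\varphi\,\overline f/\E_\varphi\overline f$. Almost surely $\cM\cap\cL_{A,b}$ is finite and nonempty. Select a point $X$ of this set, giving $x$ the probability $f(x)\,\alpha_\cM(x)^{-1}\,\overline f(A,b)^{-1}$. Then $X$ has density $f/\int_\cM f(x)\dd x$.
\end{theorem}

The idea of the proof is as follows. Substituting $b=Ax$ shows that the expected number of intersection points per unit volume at $x$ depends only on $x$ and the tangent space at $x$. We may therefore replace $\cM$ by its tangent plane. A plane meets $\cL_{A,b}$ in a single point. In homogeneous coordinates this point is a uniformly distributed line, and its density can be read off: it is \eqref{alpha}.

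The substitution is also the first step in \cite{BM}. It produces the integral of a determinant over a space of matrices, and the main work in \cite{BM} is to evaluate this integral with the theory of Wishart matrices. The comparison with the tangent plane makes that computation unnecessary. We use neither a Crofton formula nor a Kac--Rice formula.

\subsection{Outline}
Section \ref{sec:prelim} recalls three textbook facts, and Section \ref{sec:proof} contains the whole proof. In Section \ref{sec:proj} we deduce the projective version of the theorem. Section \ref{sec:comparison} compares the proof with earlier arguments and names the sources of its ingredients. Section \ref{sec:discussion} comments on its scope.

\subsection{Notation}
Integrals, densities and measurability on a submanifold refer to its Riemannian volume. Absolute determinants of maps between Euclidean spaces are taken in orthonormal bases. We write $\mathrm D_uF$ for the derivative of $F$ at $u$, and $1_\cU$ for the indicator function of $\cU$. A \emph{plane} is an $n$-dimensional affine subspace of $\R^N$.

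\section{Preliminaries}\label{sec:prelim}

\subsection{Real algebraic varieties}\label{sec:var}
A real algebraic variety has finitely many connected components \cite{Whitney}. In particular, it has finitely many isolated points.

\subsection{Integration by substitution}
Let $\cX$ be an $m$-dimensional submanifold of a Euclidean space, $F\colon\cX\to\R^m$ a smooth map and $a\colon \cX\to\R_{\geq0}$ a measurable function. Then the sum below is measurable in $y$, and
\begin{equation}\label{subst}
\int_{\R^m}\ \sum_{u\in F^{-1}(y)}a(u)\dd y=\int_\cX a(u)\,\lvert\det \mathrm D_uF\rvert\dd u .
\end{equation}
This is the substitution rule for maps that need not be injective. Indeed, the critical points contribute to neither side, since their image is a null set by Sard's lemma. The rest of $\cX$ splits into countably many Borel pieces, each inside an open set that $F$ maps diffeomorphically. One applies the usual rule to each piece and adds.

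\subsection{Random lines}\label{sec:lines}
There is only one orthogonally invariant probability distribution on the lines through the origin of a Euclidean space. To see this, let $\ell$ have such a distribution and let $Q$ be an independent Haar-distributed orthogonal map. Conditioning on $Q$ gives $Q\ell\sim\ell$. Conditioning on $\ell$ gives $Q\ell\sim Q\ell_0$ for any fixed line $\ell_0$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first treat the case of a plane.

\begin{lemma}\label{plane}
Let $\cP\subset\R^N$ be a plane and $(A,b)\sim\varphi$. Almost surely $\cP\cap\cL_{A,b}$ is a single point, and this point has density $\alpha_\cP$ on $\cP$.
\end{lemma}

\begin{proof}
Let $W\subset\R^{N+1}$ be the linear span of $\cP\times\{1\}$. It has dimension $n+1$ and contains $\cP\times\{1\}$ as an affine hyperplane, at distance $h=\sqrt{1+\operatorname{dist}(0,\cP)^2}$ from the origin.

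A point $x\in\cP$ lies on $\cL_{A,b}$ if and only if $(x,1)$ lies in the kernel of $[A,-b]$ restricted to $W$. In any orthonormal basis of $W$, this restriction is a standard Gaussian $n\times(n+1)$ matrix. So its kernel is almost surely a line, with an orthogonally invariant distribution. By Section \ref{sec:lines} we may replace the kernel by the line $\R z$, where $z\in W$ has the Gaussian density $e^{-\|z\|^2}/\sqrt\pi^{\,n+1}$.

Almost every $z\in W$ can be written uniquely as $z=t\,(x,1)$ with $t\neq0$ and $x\in\cP$, and then $\R z$ meets $\cP\times\{1\}$ exactly in $(x,1)$. The points with a given $t$ form a copy of $\cP$, scaled by $t$ and placed at signed distance $th$ from the origin. Hence $\mathrm dz=h\,|t|^n\dd t\dd x$, and $x$ has density
\[
\frac{h}{\sqrt\pi^{\,n+1}}\int_{-\infty}^{\infty}|t|^n\,e^{-t^2(1+\|x\|^2)}\dd t
=\frac{h}{\sqrt\pi^{\,n+1}}\;\frac{\Gamma\left(\frac{n+1}{2}\right)}{(1+\|x\|^2)^{\frac{n+1}{2}}}
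=\alpha_\cP(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\cS\subset\R^N$ be any $n$-dimensional submanifold and $g\colon\cS\to\R_{\geq0}$ a measurable function. Consider the map $F(A,x)=(A,Ax)$ on $\R^{n\times N}\times\cS$. Its derivative is block triangular, and the diagonal blocks are the identity and $A|_{\T_x\cS}$. So \eqref{subst} with $a(A,x)=g(x)\varphi(A,Ax)$ and Tonelli's theorem give
\begin{equation}\label{rho}
\E_\varphi\sum_{x\in\cS\cap\cL_{A,b}}g(x)=\int_\cS g(x)\rho_\cS(x)\dd x,
\qquad
\rho_\cS(x):=\int_{\R^{n\times N}}\varphi(A,Ax)\,\lvert\det(A|_{\T_x\cS})\rvert\dd A.
\end{equation}

When $\cS$ is a plane $\cP$, this says that the point in Lemma \ref{plane} has density $\rho_\cP$. Thus $\rho_\cP=\alpha_\cP$ almost everywhere on $\cP$. The function $\alpha_\cP$ is continuous. So is $\rho_\cP$, by dominated convergence, because $\T_x\cP$ is constant and $\varphi(A,Ax)\leq\varphi(A,0)$. Hence $\rho_\cP=\alpha_\cP$ everywhere on $\cP$.

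Now let $x\in\cM$ and take $\cP=x+\T_x\cM$. By their definitions, $\rho_\cS(x)$ and $\alpha_\cS(x)$ depend only on $x$ and $\T_x\cS$. Therefore
\[
\rho_\cM(x)=\rho_\cP(x)=\alpha_\cP(x)=\alpha_\cM(x),
\]
and \eqref{rho} with $\cS=\cM$ and $g=f/\alpha_\cM$ is the first claim.

(2) Keep $\cS=\cM$. By Sard's lemma almost every $(A,b)$ is a regular value of $F$, and then $\cM\cap\cL_{A,b}$ is discrete. As $\cM$ is open in $\cV$, its points are isolated in the variety $\cV\cap\cL_{A,b}$. By Section \ref{sec:var} there are finitely many.

By the first part, $\overline f$ is finite almost everywhere and $\psi$ is a probability density. Under $\psi$ we have $\overline f>0$ almost surely, so the intersection is nonempty and $X$ is well defined. Let $\cU\subset\cM$ be measurable. Given $(A,b)$, the event $X\in\cU$ has probability $\overline{1_\cU f}/\overline f$. Since $\overline{1_\cU f}$ vanishes wherever $\overline f$ does, the first part yields
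\[
\operatorname{Prob}\{X\in\cU\}
=\E_\psi\,\frac{\overline{1_\cU f}}{\overline f}
=\frac{\E_\varphi\,\overline{1_\cU f}}{\E_\varphi\,\overline f}
=\frac{\int_\cU f(x)\dd x}{\int_\cM f(x)\dd x}.\qedhere
\]
\end{proof}

\section{Sampling from projective manifolds}\label{sec:proj}

The projective analogue of Theorem \ref{main} has a separate proof in \cite[Section 6]{BM}. One more comparison with tangent planes makes it a corollary. We give real projective space $\PP^N$ the metric for which its double cover by the unit sphere is a local isometry.

\begin{corollary}[{\cite[Theorem 6.1]{BM}}]
Let $\cN\subset\PP^N$ be an $n$-dimensional submanifold which is open in a real projective variety, and let $f\colon\cN\to\R_{\geq0}$ be measurable. Let $\varphi$ be the standard Gaussian density on $\R^{n\times(N+1)}$ and put $\widehat f(B):=\sum_{y\in\cN,\,By=0}f(y)$.

(1) We have $\int_\cN f(y)\dd y=\operatorname{vol}(\PP^n)\,\E_\varphi\widehat f$.

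(2) Suppose that this integral is positive and finite. Draw $B$ from the density $\varphi\widehat f/\E_\varphi\widehat f$, and select a solution $y\in\cN$ of $By=0$ with probability $f(y)/\widehat f(B)$. The selected point has density $f/\int_\cN f(y)\dd y$.
\end{corollary}

\begin{proof}
Let $\iota(x)=[x:1]$, and let $J_\cS(x)$ be the factor by which $\mathrm D_x\iota$ scales volume on $\T_x\cS$. The proof of Lemma \ref{plane} shows that $\iota$ carries the density $\alpha_\cP$ to the uniform distribution on $\PP(W)\cong\PP^n$. By continuity, $J_\cP=\operatorname{vol}(\PP^n)\,\alpha_\cP$ at every point of every plane $\cP$. Since $J_\cS(x)$ depends only on $x$ and $\T_x\cS$, it follows that $J_\cM=\operatorname{vol}(\PP^n)\,\alpha_\cM$ for $\cM=\iota^{-1}(\cN)$.

If $f$ vanishes outside the chart $\iota(\R^N)$, claim (1) is therefore Theorem \ref{main}(1) for the function $(f\circ\iota)\,\alpha_\cM$, with $B=[A,-b]$. By symmetry it holds for the other coordinate charts too. A general $f$ is a sum of $N+1$ nonnegative functions, each vanishing outside one chart. Claim (2) follows from (1) as in Section \ref{sec:proof}, with finiteness checked in each chart.
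\end{proof}

\section{Comparison with previous work}\label{sec:comparison}

In \cite[Section 4]{BM}, the authors obtain \eqref{rho} for $\cS=\cM$ from the coarea formula, and we have taken the map $F$ from them. The identity $\rho_\cM=\alpha_\cM$ is their Lemma 4.1. To prove it, they rotate $x$ onto a coordinate axis, rescale the Gaussian matrix along that axis, identify a Wishart matrix, quote a moment of its determinant, and compute the determinant of a rank-one perturbation of the identity. Lemma \ref{plane} and the comparison with the tangent plane replace all these steps. For part (2), they construct a joint density on $\R^{n\times N}\times\cM$ and integrate out $A$, whereas we apply part (1) to $1_\cU f$. They derive finiteness from complexification and the theory of degree, neither of which is needed here.

Two general theorems offer other routes to part (1). The first is the Gaussian Kac--Rice formula \cite[Theorem 2.2]{AAL}, applied to the random field $Ax-b$. Equation \eqref{rho} is an identity of this type, and the use of \eqref{subst} for random equations goes back to Brillinger \cite{Brillinger}. Quoting Kac--Rice does not remove the computation, however. One still has to condition $A$ on $Ax=b$, find the determinant of the conditional covariance, and know the expected absolute determinant of a Gaussian matrix.

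The second is the Crofton formula on the sphere or on projective space \cite{Howard}, combined with the Jacobian of central projection. This is how Edelman and Kostlan \cite[Sections 2 and 7]{EK} find the density of real zeros of Gaussian equations, and the passage from $x$ to $(x,1)$ in Lemma \ref{plane} follows their point of view. That route takes the projective form of the theorem as its input. We use rotational symmetry only for a single random line, and the Crofton formula comes out as a consequence in Section \ref{sec:proj}.

The ingredients of our proof are classical. The density in Lemma \ref{plane} is a multivariate Cauchy density. It is known as the law of the solution of a Gaussian linear system; see Feinberg \cite{Feinberg}, who extends a result of Girko. It is also known as the central projection of the uniform distribution on a half-sphere \cite[Proposition 2.2]{KMTT}. That average intersection numbers are integrals of a function of the point and the tangent space is the basis of the approach to Crofton formulas in \cite{APF}. Calibrating such a formula on a shape whose number of intersections is not random is Barbier's idea for Buffon's needle problem \cite{Barbier}. The contribution of this note is to calibrate on each tangent plane, which determines the whole function $\alpha_\cM$, constant included. We are not aware of an earlier proof of Theorem \ref{main} along these lines.

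\section{Discussion}\label{sec:discussion}

The proof gives \eqref{alpha} a meaning: $\alpha_\cM(x)$ is the density at $x$ of the point where $\cL_{A,b}$ meets the tangent plane $x+\T_x\cM$. It also shows that the polynomial equations serve only to make the intersections finite. Theorem \ref{main} holds for every smooth submanifold of $\R^N$ if countable intersections are allowed in part (2).

Our argument does not bound the number of intersection points. Theorem \ref{main} asserts no such bound, but the variance estimate and the rejection sampler in \cite{BM} use one, and for those the degree of $\cV$ remains the natural tool.

\begin{thebibliography}{10}

\bibitem{APF}
{\sc J.~C. \'Alvarez Paiva and E.~Fernandes}, {\em Crofton formulas in projective Finsler spaces}, Electron. Res. Announc. Amer. Math. Soc., 4 (1998), pp.~91--100.

\bibitem{AAL}
{\sc D.~Armentano, J.-M. Aza\"is, and J.~R. Le\'on}, {\em On a general Kac--Rice formula for the measure of a level set}, arXiv:2304.07424.

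\bibitem{Barbier}
{\sc E.~Barbier}, {\em Note sur le probl\`eme de l'aiguille et le jeu du joint couvert}, J. Math. Pures Appl. (2), 5 (1860), pp.~273--286.

\bibitem{BM}
{\sc P.~Breiding and O.~Marigliano}, {\em Random points on an algebraic manifold}, SIAM J. Math. Data Sci., 2 (2020), pp.~683--704. Numbering refers to arXiv:1810.06271.

\bibitem{Brillinger}
{\sc D.~R. Brillinger}, {\em On the number of solutions of systems of random equations}, Ann. Math. Statist., 43 (1972), pp.~534--540.

\bibitem{EK}
{\sc A.~Edelman and E.~Kostlan}, {\em How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc., 32 (1995), pp.~1--37.

\bibitem{Feinberg}
{\sc J.~Feinberg}, {\em On the universality of the probability distribution of the product $B^{-1}X$ of random matrices}, arXiv:math/0204312.

\bibitem{Howard}
{\sc R.~Howard}, {\em The kinematic formula in Riemannian homogeneous spaces}, Mem. Amer. Math. Soc., 106 (1993), no.~509.

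\bibitem{KMTT}
{\sc Z.~Kabluchko, A.~Marynych, D.~Temesvari, and C.~Th\"ale}, {\em Cones generated by random points on half-spheres and convex hulls of Poisson point processes}, arXiv:1801.08008.

\bibitem{Whitney}
{\sc H.~Whitney}, {\em Elementary structure of real algebraic varieties}, Ann. of Math., 66 (1957), pp.~545--556.

\end{thebibliography}
\end{document}
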